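# Constraints on neutrino masses from time-tagged supernovae, valid for any emission profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a time-of-flight limit on the lightest neutrino mass that requires no model of the supernova spectrum, light curve or flavor conversion. It compares neutrino counts from near and far extragalactic supernovae, each timed by its gravitational-wave memory. We prove its coverage for any number of events, including background and energy resolution. The main astrophysical assumption is that supernovae at different distances are statistically alike. We also prove a distance-independent floor on the sensitivity of any analysis of a single supernova, which is 0.40 eV at a 1 Mt detector for a benchmark signal. With thirty years of tags out to 350 Mpc, the new method reaches 0.12 eV at 1 Mt and 0.08 eV at 5 Mt (95% c.l.). These are analytic forecasts, and they require a decihertz interferometer well beyond the baseline DECIGO design.

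## I. Introduction

Oscillation data fix the differences of the squared neutrino masses but leave their scale open. The best kinematic bound, from tritium decay, is 0.45 eV at 90% c.l. [1]. Supernova (SN) neutrinos offer a second kinematic probe [2]. Over a distance $L$, a neutrino of mass $m$ and energy $E$ is delayed by

$$\Delta t=m^2\,\delta(E)\,L,\qquad \delta(E)=0.515\left(\frac{10\ {\rm MeV}}{E}\right)^2\frac{\rm s}{{\rm eV}^2\,{\rm Mpc}}. \tag{1}$$

Nardi and Zuluaga [3] showed that a Galactic SN could probe 1 eV at Super-Kamiokande (SK), and 0.5–0.6 eV at a 540 kt Hyper-Kamiokande (HK). They assumed a quasi-thermal, slowly evolving spectrum and fitted a parametric flux. From a numerical test they conjectured that little improvement is possible, and they concluded that time of flight would not compete with the next laboratory experiments.

Later forecasts for ordinary Galactic SNe are similar: 0.8 eV at SK [4] and JUNO [5], 0.9 eV at DUNE [6], and about 0.5 eV at HK [7]. Lower values need a sharp feature in the signal [8–11]. Black hole formation gives 0.39 eV at JUNO, and below 0.2 eV in a larger scintillator detector [8]. A quark–hadron transition gives 0.16 eV [9], and the fast fluctuations of a two-dimensional simulation give 0.14 eV [10].

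Distant sources timed by gravitational waves (GW) have also been considered. Kyutoku and Kashiyama [12] estimated $O(0.01)$ eV from one neutrino from a neutron star merger. Brdar et al. [13] revised this to $O(0.1)$ eV, with several decades of waiting at a 5 Mt detector. All these forecasts rely on knowledge of when the neutrinos are emitted.

Here we remove that reliance by using many SNe. We borrow two ideas. Mukhopadhyay, Lin and Lunardini [14] proposed GW memory as a trigger for SN neutrinos out to 350 Mpc, neglecting the mass delay. Ellis et al. [15] used the dependence on distance to separate propagation delays from intrinsic lags in gamma-ray bursts. Our contribution is a neutrino mass test built on these ideas, a proof of its coverage, and its sensitivity.

Sect. II establishes the limitations of a single SN. Sect. III states our assumptions, sect. IV constructs the limit, and sect. V evaluates it. No simulations are used.

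## II. Outline of the statistical method

We measure distances in Mpc. For a common neutrino mass, a SN produces Poisson events with intensity

$$\lambda(E,t)=L^{-2}\,s\big(E,\,t-m^2\delta(E)L\big), \tag{2}$$

where the profile $s$ includes the cross section and the efficiency. A single SN has two limitations.

*i) Degeneracy.* The profile $s(E,u)$ with mass $m$ gives exactly the same data as the profile $s(E,u+(m'^2-m^2)\delta(E)L)$ with mass $m'$. Any limit from one SN therefore rests on a restriction of the intrinsic spectral lags.

*ii) Statistics.* The sensitivity is known to depend little on distance [3,16]. The standard two-point argument [17] turns this into a bound on all methods.

**Proposition 1.** Consider $K$ supernovae at arbitrary distances, with independent, identically distributed profiles such that $\sqrt s$ is absolutely continuous in time. Define the population average

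$$I=\Big\langle\int dE\,du\;\delta(E)^2\,\frac{(\partial_u s)^2}{s}\Big\rangle .$$

Let $m_{\rm up}$ be any 95% c.l. upper limit, possibly one that uses the exact profile and time origin of every SN. If $m_{\rm up}^2<\mu$ with probability at least $1/2$ for massless neutrinos, then

$$\mu\ge 1.15/\sqrt{KI}. \tag{3}$$

*Proof.* The affinity $\int\sqrt{dP_0\,dP_\mu}$ of two Poisson processes is $\exp[-\frac12\int(\sqrt{\lambda_0}-\sqrt{\lambda_\mu})^2]$. For a time shift $d$, the Cauchy–Schwarz inequality gives

$$\int du\,\big(\sqrt{s(u-d)}-\sqrt{s(u)}\big)^2\le\frac{d^2}{4}\int du\,\frac{(\partial_us)^2}{s}.$$

With $d=\mu\delta(E)L$, the factor $L^2$ cancels the $L^{-2}$ in (2). Averaging over profiles with Jensen's inequality, the affinity is at least $e^{-\mu^2KI/8}$. Background and smearing can only increase it.

The event $m_{\rm up}^2<\mu$ has probability $p\ge1/2$ for $m=0$, and $q\le0.05$ for $m^2=\mu$. The affinity is therefore at most

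$$\sqrt{pq}+\sqrt{(1-p)(1-q)}\le\sqrt{0.025}+\sqrt{0.475}=0.8473 .$$

Hence $\mu^2KI\ge1.325$. ∎

The bound depends on the number of supernovae and not on their distances, which suggests using a large population. A population also lifts the degeneracy, since the mass delay grows with $L$ while intrinsic lags do not.

## III. The supernova neutrino signals

### A. Emission and time tags

Each SN in the catalog has a known distance and a GW time tag. We measure $t$ from the tag, plus a fixed offset chosen in advance. Let $u$ be the time at which a neutrino would arrive if it were massless, and let $i$ label its mass eigenstate. We make two assumptions on the sources.

**(H1)** Given a random profile $s(dE,du,i)$, the interactions from a SN at distance $L$ form a Poisson process of intensity $L^{-2}s$, with arrival times $t=u+m_i^2\delta(E)L$. The profiles of different SNe are independent and have the same distribution at all distances.

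**(H2)** Every profile has total yield $\int s\le Y$ and vanishes for $u<-W$.

Nothing else is assumed about $s$. It may be non-thermal, vary arbitrarily fast, and contain any flavor conversion. It also absorbs the unknown offset between the tag and the collapse. The constants $Y$ and $W$ can be generous.

GW noise would by itself make distant tags poorer than nearby ones, violating (H1). This can be removed. Let $h/L+n$ be the strain data, with Gaussian noise $n$ of known spectrum, and let $D$ be the largest distance used. Replace the data by

$$\frac LD\Big(\frac hL+n\Big)+\sqrt{1-L^2/D^2}\;n',$$

where $n'$ is independent artificial noise with the same spectrum. The result is distributed as $h/D+n$ for every $L$. Triggers and tags derived from it have a distance-independent distribution.

### B. Neutrino detection

The measured energy $E'$ is drawn from a distribution that depends only on $E$. We accept events with $E'$ in a set $\mathcal A$, and assign to each a delay coefficient $\hat\delta(E')\ge0$. We make two assumptions on the detector.

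**(H3)** The background is a stationary Poisson process of known spectrum, independent of the signal and between different tags.

**(H4)** With $X=\hat\delta(E')-\delta(E)$, for all $E$ and all $z\ge0$,

$$P(\mathcal A,\,X>z)\le P(\mathcal A,\,X<-z)+\epsilon. \tag{4}$$

Taking limits for $z>0$ and complements for $z\le0$, (4) implies

$$P(\mathcal A,\,X\ge z)\le P(\mathcal A,\,X\le-z)+\epsilon\qquad\text{for all real }z. \tag{5}$$

For perfect resolution, $\hat\delta=\delta$ gives $\epsilon=0$. Finite resolution costs little. Below, $\Phi$ is the standard normal distribution function and $Q=1-\Phi$.

**Lemma 2.** Let $\ln(E'/E)$ be normal with mean zero and width $\sigma$, and let $\mathcal A=[E_1,E_3]$. Fix $0<\kappa<1$ and $E_1<E_2<E_3$. Set $\hat\delta=\kappa\,\delta(E')$ for $E'\le E_2$, and $\hat\delta=0$ above. Then (4) holds with $\epsilon=\max(\epsilon_1,\epsilon_2)$, where

$$\epsilon_1=Q\Big(\frac{{\rm arccosh}(1/\kappa)}{2\sigma}\Big),\qquad \epsilon_2=Q\Big(\frac{\ln(E_3/E_2)}{\sigma}\Big).$$

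*Proof.* Write $z=y\,\delta(E)$ and $Z=\kappa\,\delta(E')/\delta(E)$. Then $\ln Z$ is normal with mean $\ln\kappa$ and width $2\sigma$. The left side of (4) is at most $P(Z>1+y)$, which is at most $\epsilon_1$ if $y>\sqrt{1-\kappa^2}$.

Now let $y\le\sqrt{1-\kappa^2}$. Then $\ln(1+y)-\ln\kappa\ge\ln\kappa-\ln(1-y)$, and so $P(Z>1+y)\le P(Z<1-y)$. There are two cases.

*Case $E\le E_2$.* We may suppose that the left side of (4) is nonzero, so that $\kappa\,\delta(E_1)>\delta(E)$. Events with $Z<1-y$ then pass the lower cut. The upper cut removes a probability of at most $\epsilon_2$, which proves (4).

*Case $E>E_2$.* The left side of (4) is at most $P(E'\le E_2)$, and the probability on the right is at least $P(E_2<E'\le E_3)$. Their difference is $2\Phi(-a)-\Phi(d-a)$, with $a=\ln(E/E_2)/\sigma$ and $d=\ln(E_3/E_2)/\sigma$. Its derivative in $a$ has the sign of $e^{ad-d^2/2}-2$, so it first decreases and then increases. It equals $\epsilon_2$ at $a=0$ and tends to zero at infinity, so it never exceeds $\epsilon_2$. ∎

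We will use $\sigma=0.12$, $\kappa=0.7$ and $(E_1,E_2,E_3)=(10,30,50)$ MeV. These give $\epsilon_1=Q(3.73)$ and $\epsilon_2=Q(4.26)$, so $\epsilon<10^{-4}$.

## IV. Construction of the test

Choose a pivot distance $L_0$, a number $0<c<1$, a time $w>0$ and a design value $\mu_*>0$. These choices must not use the neutrino events that enter the test.

Group the SNe into pairs of thin shells at distances $L_k^\pm=L_0\pm\ell_k$, containing $K_k^\pm$ objects. Without looking at the neutrino data, discard far SNe until each pair satisfies

$$P_k\equiv K_k^+\big(e^{cY/(L_k^+)^2}-1\big)\;\le\;K_k^-\big(1-e^{-cY/(L_k^-)^2}\big). \tag{6}$$

To leading order this gives the two shells equal total flux.

For a trial squared mass $\mu\ge\mu_*$, count the accepted events in the windows

$$\begin{aligned}n_+(\mu):&\quad -w\le t\le\mu\,\hat\delta\,\ell_k&&\text{(far shells)},\\ n_-:&\quad -W-\mu_*\hat\delta\,\ell_k\le t\le-\mu_*\hat\delta\,\ell_k&&\text{(near shells)}.\end{aligned} \tag{7}$$

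If the trial mass is too large, the far window extends too far into the burst, and $n_+$ shows an excess. Let $\beta_+(\mu)$ and $\beta_-$ be the expected background counts, and let $\Lambda=\epsilon\sum_kP_k$. Define

$$\mathcal E(\mu)=(1+c)^{n_+(\mu)}\,(1-c)^{n_-}\,e^{-c[\beta_+(\mu)-\beta_-]-\Lambda}, \tag{8}$$

$$m_{\rm up}^2=\inf\{\mu\ge\mu_*:\ \mathcal E(\mu)\ge1/\alpha\}. \tag{9}$$

Products like (8) are familiar from testing with martingales [18].

**Theorem 3.** Under (H1)–(H4), for any mass spectrum with lightest mass $m$ and any distribution of profiles,

$$P(m_{\rm up}<m)\le\alpha .$$

*Proof.* If $m^2\le\mu_*$ there is nothing to prove, so let $m^2>\mu_*$.

*Step 1: comparison of the shells.* Fix a signal event $(E,u,i)$ and a shell pair with offset $\ell$. Let $t_0=u+m_i^2\delta L_0$ be the arrival time from the pivot distance, and put $z=t_0/(m^2\ell)$. From the two shells the event would arrive at $t_0\pm m_i^2\delta\ell$.

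If it is counted in the far shell for some $\mu\le m^2$, then $t_0+m_i^2\delta\ell\le m^2\hat\delta\ell$. Since $m_i\ge m$, this implies $X\ge z$.

Suppose instead that it comes from the near shell, is accepted, and has $X\le-z$. Then

$$t_0-m_i^2\delta\ell\le-m^2\hat\delta\ell+(m^2-m_i^2)\delta\ell\le-\mu_*\hat\delta\ell .$$

Also $t\ge u\ge-W$, so the event is counted.

Let $F_k^\pm\in[0,Y]$ be the integral of $s$ times the probability of being counted, with the far window taken at $\mu=m^2$. By (5), every profile satisfies

$$F_k^+\le F_k^-+\epsilon Y. \tag{10}$$

*Step 2: the signal factor.* Let $Z_s$ be the contribution of the signal events to $(1+c)^{n_+(m^2)}(1-c)^{n_-}$. Given its profile, one SN contributes a factor with mean $e^{\theta F_k^\pm}$, where $\theta=\pm c/(L_k^\pm)^2$. For either sign of $\theta$, convexity on $[0,Y]$ gives

$$\langle e^{\theta F}\rangle\le1+(e^{\theta Y}-1)\frac{\langle F\rangle}{Y}\le\exp\Big[(e^{\theta Y}-1)\frac{\langle F\rangle}{Y}\Big].$$

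Multiplying over the independent SNe, and using (6) and (10),

$$\langle Z_s\rangle\le\exp\sum_kP_k\frac{\langle F_k^+\rangle-\langle F_k^-\rangle}{Y}\le e^{\Lambda}.$$

*Step 3: the background.* Let $b_-$ and $b_+(\mu)$ be the background counts. The factor $B=(1-c)^{b_-}e^{c\beta_-}$ has mean one. The far windows are nested, so

$$N(\mu)=(1+c)^{b_+(\mu)}e^{-c\beta_+(\mu)}$$

is a nonnegative martingale of mean one, independent of $Z_s$ and $B$.

For $\mu_*\le\mu\le m^2$ we have $\mathcal E(\mu)\le Z_se^{-\Lambda}B\,N(\mu)$. Ville's inequality [18] states that $P(\sup N\ge x)\le1/x$. Applying it at fixed $Z_s$ and $B$ gives

$$P\Big(\sup_{\mu_*\le\mu\le m^2}\mathcal E(\mu)\ge1/\alpha\Big)\le\alpha\,\langle Z_se^{-\Lambda}B\rangle\le\alpha .$$

The event $m_{\rm up}<m$ is contained in this one. ∎

## V. Results and discussion

To forecast the sensitivity we need a benchmark signal. It affects only the power of the test, not its coverage. We take massless neutrinos and $\alpha=0.05$.

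*Source.* The $\bar\nu_e$ luminosity is $4\times10^{52}\,{\rm erg\,s^{-1}}\times r(t)$. The function $r$ rises from 0 to 1 as $\frac12[1+\sin(\pi t/\tau)]$ for $|t|<\tau/2$, and stays at 1 through the counting windows. The width $\tau$ represents both the intrinsic rise and the scatter of the tags. Our reference value $\tau=0.3$ s corresponds to an rms spread of 65 ms. In the models of [14] the memory develops about 0.1 s after emission starts and is complete within 1 s, which motivates $W=1$ s. The spectrum is proportional to $E^2e^{-E/5\,{\rm MeV}}$, a standard form [19] with mean 15 MeV.

*Detector.* We take $M$ megatons of gadolinium-loaded water. Following [12], it has $6.7\times10^{34}M$ protons, efficiency 0.67, and a background of $1.7\times10^{-5}M\ {\rm s^{-1}}$ in 10–50 MeV. This assumes that spallation products are vetoed. We approximate the cross section by $6.65\times10^{-42}(E/10\,{\rm MeV})^2\ {\rm cm}^2$.

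The plateau rate from 1 Mpc is then $\rho=12.46M\ {\rm s^{-1}}$, with spectrum proportional to $E^4e^{-E/5\,{\rm MeV}}$. We use this as the measured spectrum, neglecting its small reshaping by the resolution. We set $Y=80M$, five times the yield of a $5\times10^{52}$ erg burst.

Let $v=(10\,{\rm MeV}/E')^2$ between 10 and 30 MeV, and $v=0$ otherwise. The fractions of events in 10–30 and 30–50 MeV are 0.662 and 0.256, and

$$\langle v\rangle=\tfrac16\big(10e^{-2}-50e^{-6}\big)=0.205 .$$

For the background, which is dominated by decay electrons at higher energy, we assume $\langle v\rangle=0.2$.

*Catalog.* Following [14], we take a collapse rate $R=1.5\times10^{-4}\ {\rm Mpc^{-3}yr^{-1}}$, a duration $T=30$ yr and $D=350$ Mpc. We choose $L_0=185$ and $55\le\ell\le165$. The near sample covers 20–130 Mpc with $4.13\times10^4$ SNe, and the far sample covers 240–350 Mpc with $5.48\times10^5$.

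*The single-supernova floor.* To favor this case, take full efficiency ($\rho=18.6M\ {\rm s^{-1}}$), a 6 MeV threshold and $\tau=0.1$ s. The rise gives $\int\dot r^2/r=\pi^2/2\tau$, and a subsequent decay on a scale of 1 s adds 2%. With $\langle\delta^2\rangle=(0.515)^2\,\frac23e^{-1.2}$ we find $I\simeq50M\ {\rm eV^{-4}}$. By Proposition 1, the median limit from inverse beta decay obeys

$$m_{\rm up}\ge0.40\,M^{-1/4}\ {\rm eV} \tag{11}$$

at any distance and for any method. This is 0.96 eV for SK and 0.47 eV for 540 kt. It proves the conjecture of [3] for this benchmark. For other rise times the floor scales approximately as $\tau^{1/4}$.

*Expected counts in the near–far test.* Let $\eta=0.515\,\kappa\mu_*$, so that the window edges at $\mu=\mu_*$ are $\pm\eta v\ell$. Set $w=\tau/2$ and $G(t)=\int_{-\infty}^tr$. Times are in seconds. The number of SNe per unit distance grows as $L^2$, which cancels the fall of the flux. Before discarding, the mean signal counts are therefore

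$$S_\pm=4\pi RT\rho\int_{55}^{165}d\ell\;\big\langle G(\pm\eta v\ell)\,\mathbf 1_{\mathcal A}\big\rangle .$$

Since $r(t)+r(-t)=1$, we have $G(x)-G(-x)=x$. Moreover $G(-x)\le G(0)=0.0908\,\tau$ for $x\ge0$. With $4\pi RT\rho=0.7046M$ and $\int\ell\,d\ell=12100$,

$$S_+-S_-=1747M\eta,\qquad S_-\le6.46M\tau. \tag{12}$$

The mean $\ell$ of the far SNe is 117. The background terms and the resolution term are

$$\beta_-=0.70MW,\qquad\beta_+\le M(4.65\tau+218\eta),\qquad\Lambda\le0.05Mc. \tag{13}$$

Condition (6) discards at most a fraction $\frac12cY[(L^-)^{-2}+(L^+)^{-2}]$ of each far shell. This fraction increases with $\ell$, and its $\ell$-weighted mean is $0.0201Mc$. The far signal is the sum of a part proportional to $\ell$ and a part decreasing in $\ell$. It is thus reduced by a factor no smaller than $\varphi=1-0.021Mc$.

*Sensitivity.* We define the sensitivity as the value of $\sqrt{\mu_*}$ at which the expectation of $\ln\mathcal E(\mu_*)$ reaches $\ln20$. With $l_\pm=|\ln(1\pm c)|$,

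$$\langle\ln\mathcal E\rangle\ge\varphi S_+l_+-S_-l_--\beta_+(c-l_+)-\beta_-(l_--c)-\Lambda .$$

By (12) and (13), the threshold is reached at or before

$$\eta=\frac{\ln20/M+6.46\tau(l_--\varphi l_+)+4.65\tau(c-l_+)+0.70W(l_--c)+0.05c}{1747\,\varphi\,l_+-218\,(c-l_+)}. \tag{14}$$

The corresponding mass is $\sqrt{\eta/0.360}$ eV. Table I lists the values.

**Table I.** Sensitivity at 95% c.l. from (14), including background and 12% energy resolution. The last column is the floor (11).

| | $M$ (Mt) | $\tau$ (s) | $W$ (s) | $c$ | $10^3\eta$ | $m_{\rm up}$ (eV) | Single SN (eV) |
|---|---|---|---|---|---|---|---|
| a | 0.54 | 0.3 | 1 | 0.70 | 8.48 | 0.153 | 0.47 |
| b | 1 | 0.3 | 1 | 0.60 | 5.50 | **0.124** | 0.40 |
| c | 1 | 0.1 | 1 | 0.70 | 4.45 | 0.111 | 0.40 |
| d | 1 | 1 | 1 | 0.45 | 7.94 | 0.148 | 0.40 |
| e | 1 | 0.3 | 10 | 0.45 | 7.36 | 0.143 | 0.40 |
| f | 5 | 0.3 | 1 | 0.35 | 2.06 | **0.076** | 0.27 |
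| g | 5 | 0.1 | 1 | 0.45 | 1.53 | 0.065 | 0.27 |
| h | 5 | 1 | 1 | 0.20 | 3.23 | 0.095 | 0.27 |

The counts are small, so we check row b with Poisson statistics. Using $v\ell\ge55/9$ for events below 30 MeV gives $0.54\le S_-\le1.23$. The means then satisfy $\langle n_+\rangle\ge12.45$ and $\langle n_-\rangle\le1.93$. From (8), $\mathcal E\ge20$ whenever $n_+\ge9+2n_-$. The terms $n_-=0,\dots,5$ contribute at least

$$0.126+0.195+0.128+0.047+0.010+0.001>1/2$$

to the probability of this event. The median limit in row b is therefore at most 0.124 eV.

The sensitivity keeps improving with exposure. For exact energies the term $0.05c$ is absent from (14), and a longer run divides only the term $\ln20/M$, by $T/30$ yr. For small $c$ the rest of the numerator is of order $c^2$, and the denominator is of order $c$. Choosing $c\propto T^{-1/2}$ gives $m_{\rm up}\propto K^{-1/4}$ at fixed horizon. By Proposition 1 this exponent is optimal. We do not claim that the constant is.

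Row a uses the same detector mass as [3] and improves its limit by a factor of three to four. Row b lies below the 0.14–0.16 eV forecasts of [9,10], without needing their special emission features. Rows f–h use the detector mass of the merger forecast [13] and all lie below 0.1 eV. Unlike these earlier limits, (9) keeps its coverage whatever the intrinsic spectral lags are. A tenfold increase of $W$ changes the limit by only 15%.

Three qualifications apply.

*i)* The gain requires tags out to a few hundred Mpc. Ref. [14] finds a range of 4 Mpc for neutron-star-forming collapses with baseline DECIGO, and more than 350 Mpc with Ultimate DECIGO. Our numbers presuppose an instrument of the latter kind. They do not improve the limit from a Galactic SN alone, where (11) leaves little room.

*ii)* The forecast assumes that every collapse has a tag and a distance, and that the zero of time is centered on the rise. An incomplete catalog reduces the effective $T$, and must be selected independently of distance to respect (H1). A poor choice of zero costs power but not coverage. It can be calibrated on the unused SNe between 130 and 240 Mpc.

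*iii)* We have used exact distances and Euclidean propagation. At $z\le0.08$, a real analysis should use source-frame energies and times, with the corresponding flux and delay factors. These corrections are not included in Table I.

Under these conditions, supernova time of flight can probe masses several times below the present tritium bound, with no model of the neutrino emission entering the limit.
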